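\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\iu}{\mathbf{i}}
\newcommand{\herm}{^{\mathrm H}}
\newcommand{\tran}{^{\mathrm T}}
\newcommand{\nR}{\mathbb{R}}
\newcommand{\nC}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lP}{\lambda^{\mathrm P}}
\newcommand{\lQ}{\lambda^{\mathrm Q}}

\begin{document}
\title{The Hybrid Transmission Grid Architecture: Necessary and Sufficient Conditions for Exact Nodal Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}
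\maketitle

\begin{abstract}
Hotz and Utschick showed that the second-order cone relaxation of the optimal power flow problem of a hybrid AC/DC grid is exact if the AC subgrid is a tree and the price profile is not pathological. We prove the converse. For every topology and almost all data with nonzero locational marginal prices (LMPs) of active power, the relaxation is exact if and only if both conditions hold. On a tree, this amounts to one linear inequality per branch, which says that the losses of the branch have a positive price. The same argument shows that the rank condition of Lavaei and Low is almost always necessary for a zero duality gap. We also examine the conjecture that the hybrid architecture is typically exact because pathological profiles form a thin set. Nonzero LMPs are indeed almost never pathological, but for every such topology the relaxation is inexact on an open set of data with positive active prices and no congestion. Neither the exceptional null set nor the condition on zero prices can be removed from the converse.
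\end{abstract}

\section{Introduction}

\IEEEPARstart{U}{nder} \emph{nodal pricing}, power is traded at each bus at its \emph{locational marginal price} (LMP), the derivative of the optimal cost of the \emph{optimal power flow} (OPF) problem with respect to the load at that bus. The OPF problem is nonconvex. A convex relaxation delivers the optimal dispatch together with the LMPs, provided that it is \emph{exact}.

Hotz and Utschick~\cite{HU18} studied the second-order cone (SOC) relaxation for grids with AC and DC branches. Their main theorem states that it is exact if the grid has the \emph{hybrid architecture}~\cite{HU16}, i.e., the AC subgrid is a tree, and if the dual solution avoids a finite union of proper linear subspaces. Price profiles in this union are called \emph{pathological}. They showed that positive active and nonnegative reactive prices are not pathological, and they conjectured from the thinness of the union that the relaxation is typically exact. These results were carried over to multi-terminal systems in~\cite{hynet}.

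Most other results on exactness are also sufficient conditions. They restrict the data or the binding constraints~\cite{Low14,Gan15}, the rank of a dual matrix~\cite{LL12}, or the multipliers of a stationary point~\cite{MLD14,Dai26}. The prices of the OPF problem and of its relaxations are compared in~\cite{Ndrio}. Less is known about necessity. Kocuk, Dey, and Sun~\cite{KDS16} classify the exact and inexact cases of a two-bus system. Louca, Seiler, and Bitar~\cite{LSB14} show, assuming nondegeneracy, that too many active constraints rule out a rank-1 solution. Failures of angle recovery in meshed grids are discussed in~\cite{LJP26}. Conic programs are generically strictly complementary and uniquely solvable~\cite{AHO97,PT01}, but this requires arbitrary linear perturbations of the objective. Such perturbations leave the class of OPF problems, whose objective depends on the voltages only through the injections.

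This work shows that the conditions of~\cite{HU18} and~\cite{LL12} are necessary for almost all OPF problems with nonzero active prices. Only physical and economic parameters are varied, and the topology is arbitrary.

\subsection{Contributions and Outline}

Sections~\ref{sec:model} and~\ref{sec:opf} state the model and the optimization problems. Section~\ref{sec:lmp} proves that the LMPs almost never lie in a pathological subspace, whether or not a relaxation is exact (Theorem~\ref{thm:lmp}). Section~\ref{sec:exact} contains the main result, Theorem~\ref{thm:main}. For almost all data with nonzero active LMPs, the following are equivalent:
\begin{itemize}
\item the SOC relaxation is exact;
\item the AC subgrid is a tree and the price profile of the relaxation is not pathological;
\item the AC subgrid is a tree and every AC branch has a positive \emph{loss price} at the LMPs.
\end{itemize}
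For an uncongested branch with impedance $r+\iu x$ between buses $i$ and $j$, the loss price is
\[
r(\lP_i+\lP_j)+x(\lQ_i+\lQ_j),
\]
where $\lP$ and $\lQ$ are the active and reactive LMPs. Theorem~\ref{thm:sdr} is the corresponding converse for the semidefinite relaxation. Section~\ref{sec:path} treats the conjecture of~\cite{HU18} and shows that the exceptions in the main result are unavoidable. Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\subsection{Notation}

The imaginary unit is $\iu$, and $a^*$ is the conjugate of $a$. For complex numbers or vectors, $\ip{a}{b}=\real(a\herm b)$. For a real function $F$ of a complex variable $a$, we write $\nabla_aF=\partial F/\partial\real a+\iu\,\partial F/\partial\imag a$. The diagonal of a matrix $V$ is $\diag V$, and $V\succeq0$ ($V\succ0$) means that $V$ is positive semidefinite (definite). A set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by real polynomial inequalities. A function is semialgebraic if its graph is.

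\section{System Model}\label{sec:model}

We use the model of~\cite{HU16,HU18} in complex notation. There are $N\ge2$ buses, a set $\mc E$ of AC branches, and a possibly empty set $\mc D$ of DC branches. The AC branches form a connected simple graph, which need not be a tree. We write $k=(i,j)$ if AC branch $k$ leads from bus $i$ to bus $j$. The bus voltages $v\in\nC^N$ enter through the Hermitian matrix $V=vv\herm$.

AC branch $k$ has the series admittance $y_k=1/(r_k+\iu x_k)$, the nonzero complex voltage ratios $\hat\rho_k,\check\rho_k$, and the shunt admittances $(\hat\gamma_k-1)y_k$ and $(\check\gamma_k-1)y_k$. The insulation requirement of~\cite{HU16} gives $\real\hat\gamma_k\ge0$ and $\real\check\gamma_k\ge0$. With
\[
W_k=\hat\rho_k\check\rho_k^*V_{ij},\qquad \hat U_k=|\hat\rho_k|^2V_{ii},\qquad \check U_k=|\check\rho_k|^2V_{jj},
\]
the complex powers that enter the branch at $i$ and at $j$ are
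\begin{equation}\label{eq:flow}
\hat S_k=y_k^*(\hat\gamma_k^*\hat U_k-W_k),\qquad \check S_k=y_k^*(\check\gamma_k^*\check U_k-W_k^*).
\end{equation}
DC branch $l$ draws the active power $p_l\in[\underline p_l,\overline p_l]$ at its source and delivers $(1-\eta_l)p_l$. Bus $n$ has the shunt admittance $\tilde y_n$. The power that it injects into the grid is
\begin{equation}\label{eq:inj}
S_n(V,p)=\tilde y_n^*V_{nn}+\sum_{k\text{ from }n}\hat S_k+\sum_{k\text{ to }n}\check S_k+\sum_{l\text{ from }n}p_l-\sum_{l\text{ to }n}(1-\eta_l)p_l .
\end{equation}

The limits on voltage magnitudes and voltage drops confine $\diag V$ to a polytope $\mc U\subset(0,\infty)^N$. In addition, AC branch $k$ has a set $\mc M_k$ of four \emph{branch limits} $\ell_m(V)\le b_mq_m(V)$ with $b_m>0$. The two \emph{current limits} have $q_m=1$ and
\[
\ell_m=|\hat\gamma_k|^2\hat U_k+\check U_k-2\real(\hat\gamma_kW_k)\quad\text{or}\quad
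\ell_m=\hat U_k+|\check\gamma_k|^2\check U_k-2\real(\check\gamma_k^*W_k).
\]
These are the squared terminal currents, divided by $|\hat\rho_ky_k|^2$ and $|\check\rho_ky_k|^2$. The two \emph{angle limits} have $\ell_m=\pm\imag W_k$ and $q_m=\real W_k$.\footnote{We thus assume that the admissible angles across the series admittance lie in $(-\pi/2,\pi/2)$. In the model of~\cite{HU18}, this is automatic for branches without phase shift. The third angle constraint used there is a nonnegative combination of the other two.} In all four cases, $\ell_m-b_mq_m$ equals $-\real(a_mW_k)$ plus a linear function of $\diag V$, where
\begin{equation}\label{eq:am}
a_m=2\hat\gamma_k,\quad 2\check\gamma_k^*,\quad b_m+\iu,\quad b_m-\iu,
\end{equation}
respectively. Note that $\real a_m\ge0$. If $W_k\neq0$ satisfies the angle limits, then $\real W_k>0$ and at most one of them binds. This applies to every feasible $V=vv\herm$.

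Bus $n$ has a fixed load $d_n\in\nC$. Its producers and flexible consumers are merged into a net dispatch $s_n=P_n+\iu Q_n$, which ranges over a nonempty compact convex set $\mc S_n$. The net cost is $C_n(s_n)+\ip{t_n}{s_n}$, where $C_n$ is convex and continuous and $t_n\in\nR$ is an offset of the marginal cost of active power. We call $(\mc S_n,C_n)$ the \emph{offer} at bus $n$ and write $\mc Z$ for the product of the ranges of all $p_l$ and $s_n$.

\begin{assumption}\label{ass:sa}
The offers are semialgebraic.
\end{assumption}

This covers piecewise linear and piecewise quadratic offers, including those with no cost for reactive power. The assumption is removed in Section~\ref{sec:general}. The \emph{data} are
\[
\xi=(d,t,y,\tilde y,\eta,b),\qquad y_k\ne0,\quad 0<\eta_l<1,\quad b_m>0,
\]
and range over an open subset of a real vector space. The topology, the offers, the ratios $\hat\rho,\check\rho,\hat\gamma,\check\gamma$, and the sets $\mc U$ and $\mc Z$ are arbitrary but fixed.

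\section{Optimal Power Flow}\label{sec:opf}

Consider the problem
\begin{equation}\label{eq:opf}
\begin{aligned}
\text{minimize}\quad&\textstyle\sum_n\big(C_n(s_n)+\ip{t_n}{s_n}\big)\\
\text{subject to}\quad&S_n(V,p)=s_n-d_n\ \text{ for all }n,\qquad \ell_m(V)\le b_mq_m(V)\ \text{ for all }m,\\
&\diag V\in\mc U,\qquad (p,s)\in\mc Z .
\end{aligned}
\end{equation}
The \emph{OPF problem} adds the constraint $V=vv\herm$. The \emph{semidefinite relaxation} (SDR) adds $V\succeq0$ instead. The \emph{SOC relaxation} keeps only the entries of $V$ on the diagonal and on the AC branches and adds $\Xi_k(V)\succeq0$ for all $k=(i,j)$, where $\Xi_k(V)$ is the principal submatrix on $i$ and $j$. All feasible sets are compact. The optimal values satisfy
\[
f(\xi)\ge f_{\mathrm{SDR}}(\xi)\ge f_{\mathrm{SOC}}(\xi).
\]
As in~\cite{HU18}, a relaxation is \emph{exact} if at least one of its optimizers comes from a matrix $vv\herm$. For a feasible OPF problem, this is equivalent to equality of the optimal values. Exactness of the SDR is equivalent to a zero duality gap of the OPF problem.

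\begin{definition}
A statement holds for \emph{generic data} if it holds for all $\xi$ with $f(\xi)<\infty$, except for a semialgebraic set with empty interior.
\end{definition}

We use the following standard facts~\cite{vdD98}, whose role in generic optimization is developed in~\cite{DIL16}. Sets defined from semialgebraic sets by first-order formulas are semialgebraic. A semialgebraic set with empty interior is a finite union of manifolds of lower dimension, and so is its closure. A semialgebraic function on an open set is $C^2$ outside such a set. A semialgebraic family of nonempty sets has a semialgebraic selection. Injective semialgebraic maps preserve dimension.

In particular, a generic statement holds almost surely for data drawn from any density. Under Assumption~\ref{ass:sa}, the value functions and all exceptional sets below are semialgebraic. To prove that a statement is generic, it therefore suffices to show that it cannot fail on a nonempty open set.

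\section{Locational Marginal Prices}\label{sec:lmp}

\subsection{Optimality Conditions}

Attach $\lambda_n=\lP_n+\iu\lQ_n$ to the power balance, $\mu_m$ to the branch limits, and $\nu\in\nR^N$ to the voltage limits. The Lagrangian is
\begin{align}
L&=\sum_n\Big(C_n(s_n)+\ip{t_n}{s_n}+\ip{\lambda_n}{S_n(V,p)+d_n-s_n}\Big)+\sum_m\mu_m\big(\ell_m(V)-b_mq_m(V)\big)+\nu\tran\diag V\notag\\
&=\trace(\Psi V)+L_0(p,s),\label{eq:lag}
\end{align}
where $\Psi$ is Hermitian and vanishes outside the diagonal and the AC branches. Branch $k=(i,j)$ contributes the off-diagonal term $2\real(\Psi_{ji}V_{ij})=-\real(c_kW_k)$. By~\eqref{eq:flow} and~\eqref{eq:am},
\begin{equation}\label{eq:ck}
c_k=-\frac{2\Psi_{ji}}{\hat\rho_k\check\rho_k^*}=\lambda_i^*y_k^*+\lambda_jy_k+\sum_{m\in\mc M_k}\mu_ma_m .
\end{equation}
We say that $(\lambda,\mu,\nu)$ \emph{supports} a feasible point $(V,p,s)$ of~\eqref{eq:opf} if
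\begin{itemize}
\item[(S1)] $(p,s)$ minimizes $L_0$ over $\mc Z$,
\item[(S2)] $\mu\ge0$, and $\mu_m=0$ unless limit $m$ binds,
\item[(S3)] $\diag V$ maximizes $\nu\tran u$ over $u\in\mc U$.
\end{itemize}
A supporting triple is a \emph{multiplier} of the OPF problem at $(v,p,s)$ if $\Psi v=0$. Both relaxations have no duality gap, by compactness. Hence a feasible point and a triple are primal and dual optimal in the SDR if and only if the triple supports the point, $\Psi\succeq0$, and $\trace(\Psi V)=0$. In the SOC relaxation, the last two conditions are replaced by
\begin{equation}\label{eq:soc}
\Psi=\sum_{k\in\mc E}\Lambda_k,\qquad \Lambda_k\succeq0,\qquad \trace(\Lambda_kV)=0,
\end{equation}
where $\Lambda_k$ vanishes outside the $2\times2$ block of branch $k$. If a relaxation is exact, each of its dual optimizers is a multiplier at each optimizer of the OPF problem.

\begin{definition}[{\cite[Def.~2]{HU18}}]
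The triple $(\lambda,\mu,\nu)$ is \emph{pathological} at $k$ if $c_k=0$. It is pathological if this holds for some $k\in\mc E$.
\end{definition}

The main theorem of~\cite{HU18} (Th.~5 and Cor.~2) reads as follows. If a dual optimizer of the SOC relaxation has $c_k\ne0$, then $\Lambda_k\ne0$, so $\Xi_k(V)$ has rank $1$ at every optimizer. If this holds for all branches of a tree, the relaxation is exact. Conversely, $c_k=0$ implies $\Lambda_k=0$, since $\diag V>0$~\cite[Th.~7]{HU18}.

\subsection{Sensitivities}

The first lemma identifies the multipliers with the LMPs. Generic existence and uniqueness of multipliers is known for smooth OPF models~\cite{HBHD18}. We include a proof for the present model.

\begin{lemma}\label{lem:reg}
For generic data, $f$ is $C^2$ near $\xi$ and both relaxations have dual optimizers. Every optimizer $(v,p,s)$ of the OPF problem has exactly one multiplier, and
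\begin{equation}\label{eq:mult}
\lambda_n=\nabla_{d_n}f,\qquad \mu_m\,q_m(vv\herm)=-\partial f/\partial b_m .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:reg}.
\end{IEEEproof}

The remaining partial derivatives carry information on the optimal state. For $k=(i,j)$, define the real-linear map
\[
\Gamma_k(W)=\lambda_i^*W+\lambda_j^*W^*.
\]
It is a bijection of $\nC$ if and only if $|\lambda_i|\ne|\lambda_j|$.

\begin{lemma}\label{lem:env}
Let $F\in\{f,f_{\mathrm{SDR}},f_{\mathrm{SOC}}\}$ be differentiable at $\xi$, and let $\lambda_n=\nabla_{d_n}F$. Every optimizer $(V,p,s)$ of the corresponding problem satisfies
\begin{gather}
\partial F/\partial t_n=P_n,\qquad \nabla_{\tilde y_n}F=\lambda_n^*V_{nn},\qquad \partial F/\partial\eta_l=\lP_np_l\ \text{ if $l$ ends at $n$},\label{eq:env1}\\
\nabla_{y_k}F=(\lambda_i^*\hat S_k+\lambda_j^*\check S_k)/y_k^*=\lambda_i^*\hat\gamma_k^*\hat U_k+\lambda_j^*\check\gamma_k^*\check U_k-\Gamma_k(W_k).\label{eq:env2}
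\end{gather}
\end{lemma}
\begin{IEEEproof}
Vary $(t,y,\tilde y,\eta)$, and let $\delta S$ be the resulting change of $S(V,p)$ at fixed $(V,p)$. The optimizer stays feasible if $d$ is replaced by $d-\delta S$, and its cost changes by $\ip{\delta t}{s}$. Thus $F$ changes by at most this amount. Since both signs of the variation are allowed, the derivative of $F$ along $(\delta t,\delta y,\delta\tilde y,\delta\eta)$ equals $\ip{\delta t}{s}+\ip{\lambda}{\delta S}$. Now insert~\eqref{eq:flow} and~\eqref{eq:inj}.
\end{IEEEproof}

Call a bus \emph{priced} if its LMP of active power is nonzero. Call an AC branch priced if both of its buses are.

\begin{theorem}\label{thm:lmp}
For every topology and generic data, the multiplier at every optimizer of the OPF problem has the following properties.
\begin{itemize}
\item[(a)] If bus $i$ is priced, then $|\lambda_i|\ne|\lambda_j|$ for all $j\ne i$.
\item[(b)] It is not pathological at any priced branch.
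\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lmp}.
\end{IEEEproof}

By part (a) and Lemma~\ref{lem:env}, the gradient of $f$ determines $\Xi_k(V)$ on every priced branch. This is the source of the converse results below.

\section{Exactness of the Relaxations}\label{sec:exact}

\subsection{Relation of Exactness and Loss Prices}

\begin{definition}
The \emph{loss price} of AC branch $k=(i,j)$ is
\begin{equation}\label{eq:omega}
\omega_k=\frac{\real c_k}{|y_k|^2}=r_k(\lP_i+\lP_j)+x_k(\lQ_i+\lQ_j)+\frac{1}{|y_k|^2}\sum_{m\in\mc M_k}\mu_m\real a_m .
\end{equation}
\end{definition}

The last term is nonnegative, and it vanishes if the branch is uncongested. Decreasing $\real W_k$ at fixed voltage magnitudes adds fictitious losses to the branch, and $\omega_k/2$ is their cost per unit of squared current. The next theorem holds for all data.

\begin{theorem}\label{thm:loss}
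Let the AC subgrid be a tree, and let the SOC relaxation have a dual optimizer.
\begin{itemize}
\item[(a)] If a dual optimizer satisfies $r_k(\lP_i+\lP_j)+x_k(\lQ_i+\lQ_j)>0$ for all $k=(i,j)$, the relaxation is exact.
\item[(b)] The relaxation is exact if and only if some feasible point of the OPF problem has a multiplier with $\omega_k\ge0$ for all $k$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:loss}.
\end{IEEEproof}

For lossy inductive branches, part (a) replaces the sign conditions of~\cite[Th.~8 and Cor.~3]{HU18} by a single weaker inequality, which admits negative active and reactive prices. Part (b) is a standard type of multiplier certificate, cf.~\cite{MLD14} and, for the branch flow model,~\cite[Th.~4.1]{Dai26}. Equation~\eqref{eq:omega} expresses it through nodal prices.

\subsection{Necessary and Sufficient Conditions for Exactness}

The following is the main result.

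\begin{theorem}\label{thm:main}
Fix any topology and consider generic data. Evaluate the loss prices at the multiplier of any optimizer of the OPF problem.
\begin{itemize}
\item[(a)] If all buses are priced, the following are equivalent.
\begin{itemize}
\item[(i)] The SOC relaxation is exact.
\item[(ii)] The AC subgrid is a tree and no dual optimizer of the SOC relaxation is pathological.
\item[(iii)] The AC subgrid is a tree and $\omega_k>0$ for all $k\in\mc E$.
\end{itemize}
\item[(b)] Without any condition on the prices, exactness of the SOC relaxation implies that the priced branches contain no cycle and have $\omega_k>0$. If the AC subgrid is a tree, the relaxation is exact if and only if $\omega_k\ge0$ for all $k\in\mc E$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

Thus, at nonzero active prices, a single AC cycle or a single pathological branch almost surely makes the relaxation inexact. No sufficient condition can extend that of~\cite{HU18} by a set of such data of positive measure. The hypothesis on the prices may also be checked on a dual optimizer of the relaxation, because each of (i)--(iii) implies exactness and hence equality of the two sets of prices.

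For the SDR, Lavaei and Low~\cite{LL12} showed that a dual optimizer with $\rank\Psi=N-1$ guarantees a zero duality gap. In their real formulation, this is a zero eigenvalue of multiplicity two. This condition is also generically necessary.

\begin{theorem}\label{thm:sdr}
Fix any topology and consider generic data for which all buses are priced. The duality gap of the OPF problem is zero if and only if the dual optimizers of the SDR satisfy $\rank\Psi=N-1$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\subsection{General Offers and Fixed Grids}\label{sec:general}

In this subsection, Assumption~\ref{ass:sa} is dropped. The converses persist if the marginal costs of reactive power are varied as well.

\begin{corollary}\label{cor:convex}
Fix any topology and any convex offers, and let $t$ range over $\nC^N$. For Lebesgue almost all data, the following holds. If the SOC relaxation has a dual optimizer with $\lP_n\ne0$ for all $n$, it is exact if and only if the AC subgrid is a tree and this optimizer is not pathological. If the SDR has such a dual optimizer, it is exact if and only if $\rank\Psi=N-1$.
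\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:convex}.
\end{IEEEproof}

A particular grid, for instance one without bus shunts, may lie in the exceptional set of Theorem~\ref{thm:main}. For the stronger notion of exactness in~\cite{Gan15}, which requires \emph{every} optimizer to have rank $1$, a converse holds for every grid and without a condition on the prices. It is a form of generic strict complementarity, cf.~\cite{AHO97,PT01}.

\begin{theorem}\label{thm:fixed}
Fix everything except the loads and the current limits. For Lebesgue almost all values of these, the following holds for all $k\in\mc E$. If a dual optimizer of the SOC relaxation is pathological at $k$, then some primal optimizer has $\Xi_k(V)\succ0$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:fixed}.
\end{IEEEproof}

\section{Occurrence of Pathological Price Profiles}\label{sec:path}

The conjecture in~\cite[Sec.~VII-B]{HU18} has two steps: prices should rarely hit a union of proper subspaces, and therefore the relaxation should typically be exact. Theorem~\ref{thm:lmp} proves the first step for nonzero LMPs. The second step does not follow from it.

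\begin{theorem}\label{thm:open}
For every topology with the hybrid architecture, there are offers with positive marginal costs of active power and no cost of reactive power, and a nonempty open set of data, on which
\begin{itemize}
\item[(a)] the OPF problem is strictly feasible,
\item[(b)] in both the OPF problem and its SOC relaxation, no AC branch limit binds at any optimizer and all active prices are positive,
\item[(c)] the SOC relaxation is inexact and all of its dual optimizers are pathological.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:open}.
\end{IEEEproof}

As in the two-bus examples of~\cite{KDS16}, the inexactness is caused by lower bounds on generation. Theorems~\ref{thm:lmp} and~\ref{thm:main} explain how it is compatible with the thinness of the subspaces. The LMPs almost never have a zero loss price, but they may have a negative one. The relaxation is then inexact, and its prices differ from the LMPs and are pathological. For generic data with the hybrid architecture, the probability of inexactness is therefore equal to the probability of a negative loss price. It may be small for a given grid, as in the simulations of~\cite{HU18}, but it need not be zero.

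We close by showing that the qualifications in Theorem~\ref{thm:main}(a) are needed. First, unless $\mathrm P=\mathrm{NP}$, no efficiently checkable condition characterizes exactness for \emph{all} data. The reduction adapts the star construction of Lehmann, Grastien, and Van Hentenryck~\cite{LGV16}.

\begin{theorem}\label{thm:np}
Deciding exactness of the SOC relaxation is NP-hard, even for strictly feasible problems on AC stars with a dual optimizer in which all active prices equal $1$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:np}.
\end{IEEEproof}

For the other two qualifications, consider two buses joined by a plain line with impedance $z=r+\iu x$, where $r,x>0$. Then $S_1+S_2=z|S_2|^2/|v_2|^2$, and $S_2$ and $|v_2|^2$ are local coordinates of the state up to a common phase. Fix a state with a small nonzero current that satisfies all limits strictly.

\begin{remark}[Zero prices]
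Let $C_n=|P_n|$ on $|P_n|,|Q_n|\le1$, and take $d=-S$ and $t=0$. The map from states to active injections has rank $2$. By the implicit function theorem, the minimal cost $0$ is attained for all nearby data. On this open set, the relaxation is exact and the zero triple is a pathological dual optimizer.
\end{remark}

\begin{remark}[Fixed admittances]
Let $C_1=P_1$ and $C_2=P_2+|P_2|/2$ on $|P_n|\le1$, $0\le Q_n\le1$, and again take $d=-S$ and $t=0$. The map from states to $(S_2,\imag S_1)$ has rank $3$. Hence $s_2=0$ and $Q_1=0$ are attainable for all nearby $(d,t)$. Such a point is supported by $\lambda_1=\lambda_2=(1+t_1)(1-\iu r/x)$ and $\mu=\nu=0$, with $\Psi=0$. The relaxation is exact with a pathological profile of positive active prices. So it is not enough to vary only loads and costs.
\end{remark}

\section{Conclusion}\label{sec:concl}

For almost all data with nonzero active prices, the hybrid architecture and a nonpathological price profile are necessary as well as sufficient for an exact SOC relaxation, and the rank condition of Lavaei and Low is necessary for a zero duality gap. Under the hybrid architecture, exactness is decided by the signs of the loss prices. These criteria involve prices and can thus be evaluated only after an optimization problem has been solved. They show that the reliability of SOC-based nodal pricing in a given grid depends on how often additional losses on some branch would reduce the total cost.

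\appendices

\section{Proof of Lemma~\ref{lem:reg}}\label{app:reg}

For generic data, $f$ is finite and $C^2$ near $\xi$. Below, $\xi'$ differs from $\xi$ only in the loads $d'$ and the limits $b'$, and $L$ is formed with the data $\xi$.

\emph{Existence.} Let $\chi=(v,p,s)$ be an optimizer and define $\lambda$ and $\mu$ by~\eqref{eq:mult}. The function $f$ is nonincreasing in $b_m$. If limit $m$ does not bind, $f$ has a local maximum as a function of $b_m$. This gives (S2).

Let $\chi'=(v',p',s')$ be near $\chi$, with $(p',s')\in\mc Z$ and $\diag(v'v'^{\mathrm H})\in\mc U$. Put $\phi_m=\ell_m/q_m$. Then $\chi'$ is feasible for
\[
d'=s'-S(\chi'),\qquad b'=b+\phi(\chi')-\phi(\chi),
\]
so $f(\xi')$ is at most the cost of $\chi'$. Expanding $f$ to first order and using (S2) gives
\[
L(\chi')\ge L(\chi)-o(\|\chi'-\chi\|)\qquad\text{for }\nu=0 .
\]
Varying only $(p,s)$ yields (S1), by convexity. Next use $u_n=|v_n|^2$ and $\arg v_n$ as coordinates of $v$. The gradient of $L$ in the angles vanishes. Let $-\nu$ be its gradient in $u$. Then (S3) holds because $\mc U$ is convex. With this $\nu$, the function $v\herm\Psi v$ is stationary, so $\Psi v=0$.

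\emph{Uniqueness.} Suppose that, on an open set of data, some optimizer has a multiplier that violates~\eqref{eq:mult}. Select such an optimizer $\chi(\xi)$ semialgebraically, and shrink the set so that the selection is $C^1$. Fix $\xi$ and the offending multiplier, and let $\chi'=\chi(\xi')$. By (S1) and $\Psi v=0$,
\[
L(\chi')-L(\chi)\ge-O(\|\xi'-\xi\|^2).
\]
By (S2), (S3), and the feasibility of $\chi'$ for $\xi'$,
\[
L(\chi')-L(\chi)\le f(\xi')-f(\xi)-\ip{\lambda}{d'-d}+\sum_m\mu_mq_m(\chi')(b_m'-b_m).
\]
Letting $\xi'\to\xi$ from opposite directions gives~\eqref{eq:mult}, a contradiction. Finally, $\Psi v=0$ determines $\nu$ from $\lambda$ and $\mu$, as no entry of $v$ vanishes.

\emph{Dual optimizers.} Fix a small $\varepsilon>0$. For all $d'$ near $d$, the OPF problem is feasible with the limits $b_m-\varepsilon$. At these feasible points, all $q_m$ exceed a positive constant. The optimal value of either relaxation is therefore finite under all small additive perturbations of the power balance and of the branch limits. As a convex function of these perturbations, it has a subgradient at zero, which provides $\lambda$ and $\mu$. Conic duality provides $\nu$, since a diagonal matrix with diagonal in $\mc U$ is interior to both cones.

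\section{Proof of Theorem~\ref{thm:lmp}}\label{app:lmp}

All open sets below are chosen so that Lemma~\ref{lem:reg} holds on them.

\emph{Part (a).} Suppose that $\lP_i\ne0$ and $|\lambda_i|=|\lambda_j|$ on an open set. Then
\[
|\nabla_{d_i}f|^2-|\nabla_{d_j}f|^2=0
\]
there. Differentiating this identity with respect to all data gives $(\nabla^2f)X=0$. Here $X$ is the vector field whose $d_i$-component is $\lambda_i$, whose $d_j$-component is $-\lambda_j$, and whose other components vanish. Along an integral curve of $X$, the whole gradient of $f$ is thus constant, and so are all data except $d_i$ and $d_j$.

Consider all OPF optimizers at all points of this curve. We claim that the dispatch $P_i$ and each term of $S_i$ in~\eqref{eq:inj} take only finitely many values.
\begin{itemize}
\item By~\eqref{eq:env1}, $P_i$ is constant, and so is $V_{nn}$ at every bus with $\lambda_n\neq0$. This includes bus $i$.
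\item Let AC branch $k$ join $i$ and $n$. If $\lambda_n=0$, then~\eqref{eq:env2} fixes the power that enters the branch at $i$. Otherwise, $V_{ii}$ and $V_{nn}$ are constant, hence so is $|W_k|$, and~\eqref{eq:env2} fixes $\Gamma_k(W_k)$. As $\Gamma_k$ is not the zero map, $W_k$ lies on a fixed line and a fixed circle. It takes at most two values.
\item Let DC branch $l$ be incident with $i$. If its destination is priced, then~\eqref{eq:env1} fixes $p_l$. Otherwise, its source is $i$ and the coefficient of $p_l$ in $L_0$ is $\lP_i\ne0$. By (S1), $p_l$ is at one of its bounds.
\end{itemize}
So $\real d_i=P_i-\real S_i$ takes finitely many values on the curve. But its derivative along the curve is $\lP_i\ne0$, a contradiction.

\emph{Part (b).} For $k=(i,j)$, $e\in\nC$, and $\tau\in\nR$, let $T_\tau$ change the data by
\begin{equation}\label{eq:T}
d_i\mapsto d_i+\tau y_k^*e,\qquad d_j\mapsto d_j+\tau y_k^*e^*,\qquad b_m\mapsto b_m-\tau\real(a_me),
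\end{equation}
where $m$ runs over the two current limits of $k$. This change offsets the effect of $W_k\mapsto W_k+\tau e$ on the power balance and on the slack of the current limits.

Suppose that, on an open set on which (a) holds, branch $k$ is priced and some optimizer has a multiplier with $c_k=0$. At most one angle limit of $k$ has $\mu_m>0$. By~\eqref{eq:mult}, we may shrink the set so that the same limit, or none, has this property throughout. If there is none, put $e=1$. If there is one, with $a_m=b_m\pm\iu$, put $e=1\pm\iu b_m$, so that $\real(a_me)=0$. In both cases,~\eqref{eq:ck} and~\eqref{eq:mult} give
\[
\frac{d}{d\tau}f(T_\tau\xi)=\real(c_ke)=0 .
\]
Hence $f(T_\tau\xi)=f(\xi)$ for small $\tau$, locally in $\xi$.

Let $V$ and $V^\tau$ belong to OPF optimizers at $\xi$ and $T_\tau\xi$. Differentiating the last identity with respect to $d$ shows that the LMPs at the two points agree. Differentiating with respect to $\tilde y_i$ and $\tilde y_j$ gives $V^\tau_{ii}=V_{ii}$ and $V^\tau_{jj}=V_{jj}$, by~\eqref{eq:env1}. Thus $|W^\tau_k|=|W_k|$. Since $T_\tau$ depends on $y_k$, differentiating with respect to $y_k$ gives
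\[
\nabla_{y_k}f(T_\tau\xi)+\tau\Gamma_k(e)=\nabla_{y_k}f(\xi).
\]
By~\eqref{eq:env2}, $\Gamma_k(W_k^\tau)=\Gamma_k(W_k+\tau e)$, and by part (a), $W_k^\tau=W_k+\tau e$. So $|W_k+\tau e|$ is constant for small $\tau$, which is impossible for $e\ne0$.

\section{Proof of Theorem~\ref{thm:loss}}\label{app:loss}

Under the hypothesis of (a),~\eqref{eq:omega} gives $\real c_k>0$ for all $k$. The dual optimizer is not pathological, and the theorem of~\cite{HU18} applies.

For (b), consider a multiplier at a feasible point $(v,p,s)$ and put
\[
w_k=c_kW_k=-2v_j^*\Psi_{ji}v_i .
\]
If $w_k$ is real, then $\real c_k=w_k\real W_k/|W_k|^2$. Since $\real W_k>0$,
\begin{equation}\label{eq:sign}
w_k\in\nR\quad\Longrightarrow\quad \operatorname{sign}\omega_k=\operatorname{sign}w_k .
\end{equation}

Let the relaxation be exact. A dual optimizer is a multiplier at any OPF optimizer, and~\eqref{eq:soc} gives $\Lambda_kv=0$. Row $j$ of this equation yields
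\begin{equation}\label{eq:wpos}
w_k=2[\Lambda_k]_{jj}|v_j|^2\ge0,
\end{equation}
so $\omega_k\ge0$. This implication holds for every topology.

Conversely, let a multiplier satisfy $\omega_k\ge0$ for all $k$. Removing branch $k$ splits the tree into two parts. Sum the equations $v_n^*[\Psi v]_n=0$ over the part that contains $j$. The terms within this part add up to a real number, and the only other term is $-w_k/2$. So $w_k$ is real, and $w_k\ge0$ by~\eqref{eq:sign}.

Let $h_k$ have the entries $1/v_i^*$ at $i$, $-1/v_j^*$ at $j$, and zero elsewhere. Put $\Lambda_k=\frac12w_kh_kh_k\herm$. Then $\Lambda_k\succeq0$, $\Lambda_kv=0$, and $[\Lambda_k]_{ji}=\Psi_{ji}$. The matrix $\Psi-\sum_k\Lambda_k$ is diagonal and annihilates $v$, so it is zero. Thus~\eqref{eq:soc} holds, and $(vv\herm,p,s)$ is optimal in the relaxation.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sdr}}\label{app:main}

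We first show that small changes of $V$ and $\Psi$ can be realized by small changes of the data.

\begin{lemma}\label{lem:real}
Let $(\lambda,\mu,\nu)$ be the multiplier at an OPF optimizer $(v,p,s)$ for generic data $\xi$, and let $V=vv\herm$. Let the Hermitian pair $(V',\Psi')$ be close to $(V,\Psi)$. Assume that $V'$ agrees with $V$ on the diagonal and on the unpriced AC branches, and that $\Psi'-\Psi$ vanishes outside the priced buses and priced branches. Then there are data $\xi'$ for which $(V',p,s)$ is feasible in~\eqref{eq:opf}, the triple $(\lambda,\mu,\nu)$ supports it, and the matrix in~\eqref{eq:lag} is $\Psi'$. Moreover, $\xi'\to\xi$ as $(V',\Psi')\to(V,\Psi)$.
\end{lemma}
\begin{IEEEproof}
Keep $t$ and $\eta$, and choose the other data in four steps.
\begin{enumerate}
\item Put $b'=b+\phi(V')-\phi(V)$, where $\phi_m=\ell_m/q_m$. Then $V'$ satisfies the branch limits, and the same limits bind as before.
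\item On each priced branch, solve~\eqref{eq:ck} for $y_k'$, with the new $a_m$ and with $c_k$ prescribed by $\Psi'$. This is possible because the real-linear map $y\mapsto\lambda_i^*y^*+\lambda_jy$ has determinant $|\lambda_j|^2-|\lambda_i|^2$, which is nonzero by Theorem~\ref{thm:lmp}(a).
\item At each priced bus, choose $\real\tilde y_n'$ so that the diagonal entry becomes $\Psi_{nn}'$. Its coefficient in this entry is $\lP_n\ne0$, and it affects no other entry. The diagonal entries at the other buses have not changed.
\item Choose $d'$ so that the power balance holds.
\end{enumerate}
No step disturbs what the earlier ones have achieved, and all steps are continuous. The function $L_0$ changes only by a constant, and $\diag V'=\diag V$. So (S1)--(S3) persist.
\end{IEEEproof}

Now suppose that one of the relaxations is exact on an open set $\mc O$ of generic data. Its value function equals $f$ on $\mc O$. By Lemma~\ref{lem:env} and Theorem~\ref{thm:lmp}(a), all of its optimizers have the same $\Xi_k(V)$ on each priced branch. An OPF optimizer is among them, so
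\begin{equation}\label{eq:rigid}
\text{on $\mc O$, every optimizer of the relaxation agrees with some $vv\herm$ on the blocks of all priced branches.}
\end{equation}
Note that a bus that is priced at $\xi\in\mc O$ remains priced nearby.

\emph{Theorem~\ref{thm:main}(b).} Suppose that, on such a set $\mc O$, the SOC relaxation is exact and the priced branches contain a cycle. Take $\xi\in\mc O$, an OPF optimizer, and a branch $k=(i,j)$ of the cycle. By Lemma~\ref{lem:reg}, the multiplier is the dual optimizer, so it satisfies~\eqref{eq:soc}. Multiply $V_{ij}$ and $\Psi_{ij}$ by $\exp(\iu\varepsilon)$, multiply the transposed entries by $\exp(-\iu\varepsilon)$, and keep all other entries. This conjugates the $k$th blocks of $V$ and $\Lambda_k$ by the same diagonal unitary matrix. Hence the cone constraints and~\eqref{eq:soc} are preserved.

For small $\varepsilon>0$, Lemma~\ref{lem:real} shows that the new matrix $V'$ is optimal for some $\xi'\in\mc O$. The product of its entries along the cycle has argument $\pm\varepsilon$. For a matrix $vv\herm$, this product is positive. This contradicts~\eqref{eq:rigid}. So, generically, exactness implies that the priced branches contain no cycle.

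For generic exact data, the multiplier at any OPF optimizer is the dual optimizer. Thus $w_k\ge0$ by~\eqref{eq:wpos}, and $w_k\ne0$ on the priced branches by Theorem~\ref{thm:lmp}(b). By~\eqref{eq:sign}, $\omega_k\ge0$ on all branches and $\omega_k>0$ on the priced ones. On a tree, nonnegative loss prices imply exactness by Theorem~\ref{thm:loss}(b).

\emph{Theorem~\ref{thm:main}(a).} The equivalence of (i) and (iii) follows from part (b). Under (i), every dual optimizer is the multiplier, so (iii) gives (ii). Since a dual optimizer exists, (ii) implies (i) by the theorem of~\cite{HU18}.

\emph{Theorem~\ref{thm:sdr}.} If $\rank\Psi=N-1$, then $\Psi V=0$ forces $\rank V=1$. For the converse, suppose that on a set $\mc O$ as above the SDR is exact, all buses are priced, and a dual optimizer has $\rank\Psi\le N-2$. Take $\xi\in\mc O$, an OPF optimizer $v$, and a vector $h$ in the nullspace of $\Psi$ that is independent of $v$. Put
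\[
V'=D(vv\herm+\varepsilon hh\herm)D,\qquad \Psi'=D^{-1}\Psi D^{-1},
\]
where $D$ is the positive diagonal matrix for which $\diag V'=\diag(vv\herm)$. Then $V'\succeq0$, $\Psi'\succeq0$, and $\Psi'V'=0$. For small $\varepsilon>0$, Lemma~\ref{lem:real} shows that $V'$ is optimal for some $\xi'\in\mc O$. The AC subgrid is connected and $h_n/v_n$ is not constant, so $h_i/v_i\ne h_j/v_j$ on some branch $k=(i,j)$. Then $\Xi_k(V')$ has rank $2$, which contradicts~\eqref{eq:rigid}.

\section{Proof of Corollary~\ref{cor:convex}}\label{app:convex}

Only necessity has to be shown. Write $g=(y,\tilde y,\eta,b)$, and let $G$ be the real dimension of these parameters. Let $\mc N$ be the set of all $(g,S,\lambda)$ for which there exist $v,p,\mu,\nu$ with the following properties:
\begin{itemize}
\item $(vv\herm,p)$ satisfies the voltage, branch, and DC limits, and $S=S(vv\herm,p)$;
\item (S2), (S3),~\eqref{eq:soc}, and the part of (S1) that concerns $p$ hold;
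\item all $\lP_n$ are nonzero, and the AC subgrid has a cycle or the triple is pathological.
\end{itemize}
This set is semialgebraic and does not depend on the offers. The conditions imply that $S$ minimizes $\ip{\lambda}{\cdot}$ over all injections that the relaxed grid admits. Two elements with the same $g$ thus satisfy $\ip{\lambda-\lambda'}{S-S'}\le0$. Therefore the map $(g,S,\lambda)\mapsto(g,\lambda-S)$ is injective on $\mc N$.

Suppose that $\dim\mc N\ge G+2N$. Then, for some $R$, the image of the part of $\mc N$ with all $|\lambda_n|<R$ contains an open set. Take the offers $C_n=|s_n|^2/2$ on $|s_n|\le R+1$ and real offsets with $|t_n|<1$. Condition (S1) holds for $s=\lambda-t$, and the power balance holds for $d=\lambda-S-t$. This gives an open set of data that contradicts Theorem~\ref{thm:main}. Hence $\dim\mc N<G+2N$.

For arbitrary offers, every exceptional datum has the form $(g,d,t)=(g,s-S,\lambda-\sigma)$. Here $(g,S,\lambda)\in\mc N$, and $\sigma_n$ is a subgradient at $s_n$ of $C_n$, extended by $+\infty$ outside $\mc S_n$. By Minty's parametrization~\cite{Minty62}, $(s,\sigma)$ is a Lipschitz function of $s+\sigma\in\nC^N$. The exceptional set is thus contained in a Lipschitz image of $\mc N\times\nC^N$. This product has dimension less than $G+4N$, the dimension of the data, so the image is a null set. For the SDR, use its cone conditions, the property $\rank\Psi\le N-2$, and Theorem~\ref{thm:sdr} in the same argument.

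\section{Proof of Theorem~\ref{thm:fixed}}\label{app:fixed}

Fix $k$. Let $\mc B$ be the set of loads and current limits for which some dual optimizer has $c_k=0$ while $\Xi_k(V)$ is singular at all primal optimizers. For a point $\xi$ of $\mc B$ and an optimizer, we have $W_k\ne0$ and so $\real W_k>0$. If an angle limit with $a_m=b_m\pm\iu$ binds, let $e=1\pm\iu b_m$, which is a positive multiple of $W_k$. Otherwise let $e=1$.

For small $\tau>0$, replace $W_k$ by $W_k-\tau e$ and the data by $T_{-\tau}\xi$ from~\eqref{eq:T}. The new point is feasible, the same limits bind, and $\Xi_k\succ0$. As $\Lambda_k=0$, the same dual variables certify its optimality. So $T_{-\tau}\xi\notin\mc B$ for all small $\tau>0$.

There are three possible values of $e$. Let $\mc B_e$ be the set of points of $\mc B$ at which some optimizer leads to $e$. It is a Boolean combination of projections of $\sigma$-compact sets given by the optimality conditions, so it is Borel. On any line in the fixed direction~\eqref{eq:T}, each point of $\mc B_e$ is the right endpoint of an open interval that misses $\mc B$. Hence $\mc B_e$ meets every such line in a countable set, and it is a null set by Fubini's theorem.

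\section{Proof of Theorem~\ref{thm:open}}\label{app:open}

Let all AC branches be plain lines, without shunts or transformers, with impedance $1/y=z=r+\iu x$ and $r,x>0$. Let $\mc U=[0.81,1.21]^N$ and $p_l\in[0,1]$. The offers are $C_1=P_1$ and $C_n=P_n+|P_n|/2$ for $n>1$, on $|P_n|\le1$, $0\le Q_n\le1$. Consider the data $\xi^0$ with $t=0$, $\tilde y=0$, any $\eta$ and $b$, and
\[
d_n=-\varepsilon\deg(n)\,y^*,
\]
where $\deg(n)$ counts the AC branches at $n$. Put $\Delta=\sum_k(V_{ii}+V_{jj}-2\real V_{ij})$. The sum of the power balances is
\begin{equation}\label{eq:sum}
\sum_ns_n=y^*\big(\Delta-2\varepsilon(N-1)\big)+\sum_l\eta_lp_l .
\end{equation}
At every feasible point of the relaxation, the cost therefore equals
\begin{equation}\label{eq:cost}
\frac12\sum_{n>1}|P_n|+\frac rx\sum_nQ_n+\sum_l\eta_lp_l .
\end{equation}
It is nonnegative, and it vanishes only if $s=0$ and $p=0$. The relaxation attains zero with $V_{nn}=1$ and $W_k=1-\varepsilon$.

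An OPF point of cost zero would have $\sum_k|v_i-v_j|^2=2\varepsilon(N-1)$ by~\eqref{eq:sum}. Its bus currents would be $O(\varepsilon)$. On a tree, each branch current is a sum of bus currents, so the left-hand side would be $O(\varepsilon^2)$. Thus $f(\xi^0)>0=f_{\mathrm{SOC}}(\xi^0)$ for small $\varepsilon>0$.

To obtain a strictly feasible point, orient the tree away from bus $1$ and fix a small $\kappa>0$. Put $p_l=\kappa$, $v_1=1$, and
\[
v_j=v_i(1-z\zeta)\ \text{ for }k=(i,j),\qquad \zeta=\kappa-\iu x\kappa^2/2 .
\]
Then $\imag\hat S_k=|v_i|^2x\kappa^2/2$ and $\imag(\hat S_k+\check S_k)=|v_i|^2x|\zeta|^2\ge|v_i|^2x\kappa^2$. So every bus injects positive reactive power. If $\varepsilon$ is small compared with $\kappa^2$, then $s=S+d$ is interior to the offer sets, all limits hold strictly, and the cost is $O(\kappa)$.

For nearby data, this point stays strictly feasible once $s$ is recomputed from the power balance, which proves (a). The same is true of any fixed convex combination with the relaxed optimizer that gives the strictly feasible point positive weight. Hence $f_{\mathrm{SOC}}$ is upper semicontinuous at $\xi^0$. By compactness, $f$ is lower semicontinuous. So the relaxation is inexact near $\xi^0$. It has dual optimizers as in Appendix~\ref{app:reg}, and they are all pathological by the theorem of~\cite{HU18}. This proves (c).

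By~\eqref{eq:sum} and~\eqref{eq:cost}, every relaxed feasible point for $\xi^0$ of cost $O(\kappa)$ has $P_n=O(\kappa)$ and $\Delta=O(\kappa)$. The terms of $\Delta$ are nonnegative and are the left-hand sides of the current limits. Also $|W_k|\le(V_{ii}+V_{jj})/2=\real W_k+O(\kappa)$. For small $\kappa$, such a point has $|P_n|<1$ and no binding branch limit. By compactness, the same holds for all optimizers of both problems for data near $\xi^0$. Then (S1) gives $\lP_n-t_n\in[\frac12,\frac32]$, which proves (b).

\section{Proof of Theorem~\ref{thm:np}}\label{app:np}

We reduce from the partition problem: given positive rationals $\alpha_1,\dots,\alpha_K$ with sum $1$, decide whether some subset has sum $\frac12$. Join each leaf $n=1,\dots,K$ to a center $0$ by a plain line $(n,0)$ with admittance $\alpha_n(1-7\iu)$. Let $\tilde y_n=1$, $1\le V_{nn}\le1.21$, $|P_n|\le9$, and $0\le Q_n\le9$ at all buses, and let $b_m=1$ and $t=0$. Put
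\[
\zeta=\frac{24+7\iu}{25},\qquad \sigma=(1+7\iu)(1-\zeta^*)=\frac{-48+14\iu}{25},
\]
and note that $|\zeta|=1$ and $(1+7\iu)(1-\zeta)=2$. The leaves have $C_n=P_n$ and $d_n=-1$. The center has $C_0=P_0+|P_0|/2$ and $d_0=-1-\sigma/2$. The OPF point with $V_{nn}=1.01$ and $W_n=1.01\,(12+5\iu)/13$ is strictly feasible.

Let $\lambda^0=1-\iu/7$, so that $\ip{\lambda^0}{1+7\iu}=0$ and $\ip{\lambda^0}{\sigma}=-2$. Pairing the sum of the power balances with $\lambda^0$ shows that the cost equals
\[
1+\frac12|P_0|+\frac17\sum_{n=0}^KQ_n+\sum_{n=0}^K(V_{nn}-1).
\]
The relaxation attains the value $1$ with $V_{nn}=1$ and $W_n=(1+\zeta)/2$. A dual optimizer is given by $\lambda_n=\lambda^0$, $\mu=0$, and $\nu_n=-1$, for which $\Psi=0$.

The OPF problem attains the value $1$ if and only if it has a feasible point with all $V_{nn}=1$, all $Q_n=0$, and $s_0=0$. At a leaf, $Q_n=0$ places $W_n$ on the line through $1$ and $\zeta$. Since $|W_n|=1$, this means $W_n\in\{1,\zeta\}$. Each such choice satisfies the branch limits and the limits at the leaves, and gives
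\[
s_0=\sigma\Big(\sum_{n:\,W_n=\zeta}\alpha_n-\frac12\Big).
\]
So the relaxation is exact if and only if a partition exists.

\end{document}
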